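\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\IB{{\rm B}_{\rm ind}}
\def\ex{{\rm ex}}
\def\Sh{{\rm Sh}}
\def\cH{{\mathcal H}}
\def\GT{{\mathcal G}_{\rm tri}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\title{Induced Tur\'an problems and shattered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $F$ is a \emph{trace} of a hypergraph, or an \emph{induced Berge} copy in it, if the intersections of the hyperedges with some set of $|V(F)|$ vertices include a copy of $F$. F\"uredi and Luo proved that the largest size of an $n$-vertex $r$-uniform hypergraph without such a copy has the order of $\max_{2\le s\le r}\ex(n,K_s,F)$, where $\ex(n,K_s,F)$ is the largest number of $s$-cliques in an $F$-free graph of order $n$.

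We give a short, self-contained proof. A hypergraph has at least as many shattered sets as edges, and each shattered set of size at least two is, with constant probability, a clique in the $F$-free graph cut out by a random set of vertices.
\end{abstract}

\section{Definitions, traces and shattered sets}

We regard a hypergraph $\cH$ as a family of distinct subsets of $[n]=\{1,\dots,n\}$, called its edges. It is an \emph{$r$-graph} if all edges have size $r$. The \emph{trace} of an edge $e$ on a set $W\subseteq[n]$ is $e\cap W$.

\begin{definition}
Let $F$ be a graph. An {\bf induced Berge $F$} in $\cH$ is a copy of $F$ on a set $W\subseteq [n]$, the {\bf base set}, such that each edge of the copy is the trace on $W$ of some edge of $\cH$.
\end{definition}

An edge of $\cH$ has only one trace on $W$, so different edges of $F$ automatically come from different edges of $\cH$.

\begin{definition}
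A set $S\subseteq[n]$ is {\bf shattered} by $\cH$ if every subset of $S$ is the trace on $S$ of some edge of $\cH$. We write $\Sh(\cH)$ for the family of shattered sets.
\end{definition}

\subsection{Two types of extremal numbers}

Let $\ex_r(n,\IB F)$ be the largest size of an $r$-graph on $[n]$ having no induced Berge $F$. The problem goes back to Mubayi and Zhao~\cite{MZ}, who considered complete graphs and hypergraphs. Other forbidden graphs are treated, e.g., by Luo and Spiro~\cite{LS}, Gerbner and Picollelli~\cite{GP}, and Wang, Cheng, Gy\H ori and Zhao~\cite{WCGZ}. See also Section~8 of the survey by Li, Ma and Rong~\cite{LMR}.

The second function is the generalized Tur\'an number $\ex(n,K_s,F)$, the largest number of $s$-cliques in a graph on $[n]$ with no subgraph isomorphic to $F$ (see Alon and Shikhelman~\cite{AS}). For $s=2$ it is the usual Tur\'an number $\ex(n,F)$. With $r$ and $F$ fixed, we put
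\[
M(n):=\max_{2\le s\le r}\ex(n,K_s,F).
\]

\section{Main results, a short route to $\ex_r(n,\IB F)$}

\subsection{The order of magnitude}

Our purpose is to give a simpler proof of the following theorem.

\begin{thm}[F\"uredi and Luo~\cite{FL}]\label{main}
For every fixed $r\ge2$ and every fixed graph $F$ with at least one edge,
\[
\ex_r(n,\IB F)=\Theta\Big(\max_{2\le s\le r}\ex(n,K_s,F)\Big)\qquad\text{as } n\to\infty .
\]
\end{thm}

The lower bound is the easy half, and we use the constructions of~\cite{FL} for it. For the upper bound, F\"uredi and Luo pass to an $r$-partite subhypergraph and delete edges through $(r-1)$-sets of small codegree until a core remains. An exchange argument shows that the 2-shadow of the core is $F$-free, and the deleted edges are bounded by projecting along the parts and using induction on $r$. We know of no other proof in the literature.

We replace these steps by a single expectation. It gives the following bound, which needs no uniformity and whose coefficient does not depend on $F$. (We make no attempt to optimize the dependence on $r$.)

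\begin{thm}\label{upper}
Let $r\ge2$, and let $F$ be a graph with at least one edge and no isolated vertex. If $\cH$ is a hypergraph on $[n]$ with edges of size at most $r$ and with no induced Berge $F$, then
\[
|\cH|\le 1+n+2^{r^3}\sum_{s=2}^r\ex(n,K_s,F).
\]
\end{thm}

The two ingredients are classical: Pajor's form~\cite{Pajor} of the Sauer--Shelah lemma, whose short proof we include, and random sampling of vertices in the manner of Clarkson and Shor~\cite{CS}. They have been combined before in geometry. Buzaglo, Pinchasi and Rote~\cite{BPR} used this method to count small edges in hypergraphs defined by pseudo-circles, and Aronov, Donakonda, Ezra and Pinchasi~\cite{ADEP} extended their result. Closest to our argument is the abstract version of Ackerman, Keszegh and P\'alv\"olgyi~\cite[Section~5]{AKP}. It bounds the number of small edges when, on every vertex set, the two-element traces form a graph (the \emph{Delaunay graph}) with linearly many edges. Our observation is that shattered sets can be counted as cliques of the sampled Delaunay graph itself, so that no sparsity assumption is needed.

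Recently Wu~\cite{Wu} used VC-dimension and random restrictions to obtain bounds for forbidden traces that are polynomial in $r$. His theorem takes bounds for each fixed uniformity, such as those of~\cite{FL}, as its hypothesis.

\subsection{Outerplanar graphs and 2-trees}

A \emph{2-tree} is a graph built from $K_2$ by repeatedly adding a vertex adjacent to just the two ends of an existing edge. Following~\cite{FL}, let $\GT$ consist of the subgraphs of 2-trees that have at least one edge. Every outerplanar graph with an edge is of this kind. The second theorem of~\cite{FL} follows from the first in a few lines.

\begin{cor}[F\"uredi and Luo~\cite{FL}]\label{tri}
For fixed $r\ge2$ and $F\in\GT$ we have $\ex_r(n,\IB F)=\Theta(\ex(n,F))$.
\end{cor}

\section{Constructions and proofs}

\subsection{Simple constructions and the lower bound}

Let $F'$ be obtained from $F$ by deleting its isolated vertices. The edges used by an ordinary or induced Berge copy of $F'$ cover at most $r|E(F)|$ vertices. If $n\ge r|E(F)|+|V(F)|$, then uncovered vertices complete it to a copy of $F$ of the same kind. Hence, for large $n$, replacing $F$ by $F'$ changes neither side of Theorem~\ref{main}. If $F'=K_2$, both sides are zero. So it suffices to prove Theorem~\ref{main} for graphs as in the next lemma.

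\begin{lem}\label{lower}
If $F$ has at least two edges and no isolated vertex, then $M(n)=\Omega(n)$ and $\ex_r(n,\IB F)=\Omega(M(n))$.
\end{lem}

\begin{proof}
Suppose first that $F$ is a star with $k\ge2$ edges. A matching is $F$-free, and an $F$-free graph has all degrees below $k$, so $\lfloor n/2\rfloor\le M(n)\le 2^{k}n$. A family of $\lfloor n/r\rfloor$ disjoint $r$-sets has no induced Berge $F$, which settles this case.

Now suppose that $F$ is not a star. Then the star on $n$ vertices is $F$-free, so $M(n)\ge n-1$. Choose $s\in\{2,\dots,r\}$ and an $F$-free graph $G$ on $[n]$ with $M(n)$ cliques of size $s$. Let $A$ consist of the $r-s$ vertices lying in the fewest of these cliques. An average vertex lies in $sM(n)/n$ of them, so the $r$-graph
\[
\cH:=\{K\cup A:\ K\text{ is an $s$-clique of $G$ disjoint from }A\}
\]
has at least $(1-r^2/n)M(n)$ edges. Assume that $\cH$ has an induced Berge $F$ with base set $W$. A vertex of $A\cap W$ would lie in every edge of this copy, making $F$ a star. Thus $A\cap W=\emptyset$, and each edge of the copy lies in a clique of $G$. Then $G$ contains $F$, a contradiction.
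\end{proof}

\subsection{The shattered sets of a hypergraph}

We recall the usual inductive proof of Pajor's lemma (see, e.g.,~\cite{ARS}).

\begin{lem}[Pajor~\cite{Pajor}]\label{pajor}
Every hypergraph $\cH$ satisfies $|\cH|\le|\Sh(\cH)|$.
\end{lem}

\begin{proof}
Use induction on $|\cH|$. The case $|\cH|\le1$ is clear, as a nonempty family shatters $\emptyset$. Otherwise some vertex $x$ lies in some but not all edges. Let $\cH_1$ consist of the edges containing $x$, and $\cH_0$ of the rest. Neither of them shatters a set containing $x$. Now $\cH$ shatters every $S$ shattered by $\cH_0$ or $\cH_1$, and it also shatters $S\cup\{x\}$ whenever both shatter $S$. Hence $|\Sh(\cH)|\ge|\Sh(\cH_0)|+|\Sh(\cH_1)|\ge|\cH_0|+|\cH_1|=|\cH|$.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{upper}]
Choose $W\subseteq[n]$ uniformly at random, and let $G$ be the graph on $[n]$ whose edges are the two-element sets of the form $e\cap W$, $e\in\cH$. This graph is always $F$-free. Indeed, since $F$ has no isolated vertex, a copy of $F$ in $G$ would have its vertex set $W'$ inside $W$. Its edges would then also be traces on $W'$, so it would be an induced Berge $F$.

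Let $S$ be a shattered set with $|S|\ge2$. It lies in an edge, so $|S|\le r$. For each pair $P\subseteq S$ fix an edge $e_P$ with $e_P\cap S=P$, and let $U$ be the union of these edges. Then $S\subseteq U$ and $|U|\le r^3$, so the event $W\cap U=S$ has probability $2^{-|U|}\ge2^{-r^3}$. On this event $e_P\cap W=e_P\cap S=P$ for every $P$, that is, $S$ is a clique of $G$.

At most $1+n$ sets have fewer than two elements. By Lemma~\ref{pajor} and linearity of expectation,
\[
2^{-r^3}\big(|\cH|-1-n\big)\le
\mathbb E\big[\text{number of cliques of $G$ of sizes }2,\dots,r\big]
\le\sum_{s=2}^r\ex(n,K_s,F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $F$ is as in Lemma~\ref{lower}, which gives the lower bound and $1+n=O(M(n))$. By Theorem~\ref{upper}, $\ex_r(n,\IB F)\le 1+n+r2^{r^3}M(n)=O(M(n))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tri}]
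We use a standard edge deletion argument. Let $F$ be a subgraph of a 2-tree $T$ on $m\ge3$ vertices. Every $F$-free graph with an edge has an edge in at most $m-3$ triangles, for otherwise $T$ could be embedded greedily, in the order in which it was built. Such an edge lies in at most $\binom{m-3}{s-2}$ cliques of size $s$. Deleting such edges one at a time until none is left gives $\ex(n,K_s,F)\le\binom{m-3}{s-2}\ex(n,F)$ for all $s\ge2$. Thus $M(n)=\Theta(\ex(n,F))$, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
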